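\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}

\title{Rank-One HCIZ Integrals and the Injective Norm\\ of Free Sums of Tensors}
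\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a strong convergence theorem for the free addition of tensors.
Take $m$ deterministic, traceless, real symmetric tensors of order $p\ge3$ with bounded injective norms, convergent trace invariants and average variance one. Rotate them by independent Haar orthogonal matrices and add them. For odd $p$ we also assume a symmetry condition.
For every fixed sufficiently large $m$, the injective norm of the sum converges almost surely as the dimension tends to infinity.
The limit depends only on the limiting trace invariants of the summands. It is given by a three-dimensional variational formula, in which each summand contributes one rank-one Harish-Chandra--Itzykson--Zuber (HCIZ) integral.

We also compare the two orders of averaging for the rank-one HCIZ integral of the sum. For large $m$, they have exactly the same limit below the critical parameter of the spherical $p$-spin model, and they differ above it.
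\end{abstract}

\section{Introduction}

Free probability describes a sum of independently rotated matrices at three levels.
Free cumulants give its limiting moments.
The rank-one HCIZ integral turns these cumulants into an analytic function, the $R$-transform \cite{GM}.
Strong convergence gives the limit of its operator norm \cite{CM}.
When there are many small summands, the edge of the limiting spectrum is determined by the $R$-transforms of the summands near $0$. This is the superconvergence phenomenon of \cite{BV}.

For tensors, the first level is well developed. Free cumulants and freeness are constructed in \cite{KMW,BB,CGL,NP,BL}, and a formal $R$-transform attached to Gurau's resolvent \cite{Gurau} is studied in \cite{Bonnin}.
Collins, Delporte, Nagatsu and Toriumi \cite{CDNT} reach the second level for tensor products of matrices. They compute the limits of rank-one HCIZ integrals at small parameters, and show that averaging before and after the logarithm can give different answers.
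Their analysis rests on the spectra of the factors, which a general tensor does not have.

This paper concerns the third level, for tensors with no product structure.
We identify a real symmetric tensor $T$ of order $p$ with a homogeneous polynomial on $\R^N$. Its rank-one HCIZ integral and its injective norm are
\begin{align*}
  I_N(t;T)=\int_{\Sph}e^{NtT(x)}\dd\sigma(x),
  \qquad
  \norm T=\max_{x\in\Sph}|T(x)|,
\end{align*}
where $\sigma$ is the uniform probability measure on the unit sphere $\Sph$.
The question is whether trace invariants, which are the moments of tensor free probability, determine the injective norm of a free sum.

For Gaussian tensors the limiting norm is the ground state energy of a spin glass \cite{ABC,Subag}; see \cite{DM1,BS} for non-symmetric versions.
The same limit holds for independent entries \cite{SS}, and upper bounds for further models are given in \cite{DM2}.
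Spin glasses whose couplings form a Haar-rotated matrix are treated in \cite{FMWW,OpenAI}.
These results do not cover rotated deterministic tensors of order $p\ge3$. A sum of such tensors has $O(N^2)$ random parameters for about $N^p$ entries, and its trace invariants need not be Gaussian.

\subsection*{Main results}

Fix $p\ge3$ and $K<\infty$.
Let $T_1,\ldots,T_m$ be sequences of deterministic traceless symmetric tensors, with injective norms at most $K$, convergent trace invariants and average variance one.
If $p$ is odd, we assume that each $T_i$ has a symmetry group without nonzero fixed vectors, as multipartite tensors do. The precise hypotheses are in Definition~\ref{def:admissible}.
For independent Haar orthogonal matrices $U_1,\ldots,U_m$, set
\begin{align}\label{eq:model}
  H_N(x)=\eps\sum_{i=1}^mT_i(U_ix),\qquad \eps=m^{-1/2}.
\end{align}

Proposition~\ref{prop:transform} attaches to each summand an analytic function $\Lambda_{T_i}$ of three variables.
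It is the limiting logarithm of a rank-one spherical integral involving the value, the gradient and the Hessian of $T_i$. Its Taylor coefficients are universal polynomials in the limiting trace invariants.
Theorem~\ref{thm:edge} states that, for every fixed $m\ge m_0(p,K)$, almost surely
\begin{align}\label{eq:intro-edge}
  \lim_{N\to\infty}\max_{x\in\Sph}H_N(x)
  =\max_u\min_{\theta,g}
  \frac{\frac12\log u-\log g+\sum_{i=1}^m\Lambda_{T_i}(\eps\theta,\eps^2u,\eps g)}{\theta-pg}.
\end{align}
Here $(\theta,u,g)$ ranges over a box that depends only on $p$.
Applying this to $\pm H_N$ gives the limit of $\norm{H_N}$.
The formula is exact at fixed $m$, and the norms of the summands need not converge.
A lower bound on $m$ cannot be avoided: by Remark~\ref{rem:necessary}, for even $p$ the invariants fail to determine the norm unless $m$ is at least of order $K^2$.

Theorem~\ref{thm:two-orders} compares the two orders of averaging for $H_N$.
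The annealed limit of $I_N(t;H_N)$ is $\sum_i\Lambda_{T_i}(\eps t,0,0)$.
If $t\ge0$ is below the critical parameter $t_c$ of the spherical $p$-spin model and $m$ is large, the quenched limit is exactly the same. If $t>t_c$ and $m$ is large, the quenched free energy is strictly smaller.
Above $t_c$ we determine the quenched free energy only up to $O(t^2m^{-1/2})$. Its exact value, and the version of \eqref{eq:intro-edge} for local unitary groups, are left open.

The proof of \eqref{eq:intro-edge} counts approximate critical points by their first two moments, following the Gaussian strategy of \cite{ABC,Subag}. It uses one scalar inequality from \cite{Subag}.
In our setting the gradient has no Gaussian density, the Hessian is a free sum, and both depend on the value of $H_N$.
We write the contributions of the gradient and the Hessian as extrema of sums over the summands, which produces the variables $u$ and $g$.
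Pairs of points at intermediate overlap need only be compared approximately with the Gaussian model. Pairs at small and large overlap are estimated with no loss at exponential scale, and this is what gives an exact limit.
The analyticity estimate adapts the Hamilton--Jacobi majorant method of \cite{BK}.
The last section uses interpolation with a random covariance kernel, as in \cite{NPV}, and a bound on spherical bands familiar from tensor PCA \cite{JLM}.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} fixes the hypotheses and recalls the Gaussian facts that we use.
Section~\ref{sec:transform} constructs $\Lambda_T$.
Section~\ref{sec:local} studies the gradient and the Hessian of $H_N$.
Section~\ref{sec:edge} proves \eqref{eq:intro-edge}.
Section~\ref{sec:orders} treats the quenched and annealed integrals.

\section{Preliminaries}
\label{sec:prelim}

Unless stated otherwise, the constants $c,C$ and the constants in $O(\cdot)$ depend only on $p$ and $K$. In particular they do not depend on $m$.
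The symbol $o(1)$ denotes a quantity that tends to $0$ at fixed $m$ as $N\to\infty$. When a parameter $\delta$ is present, the limit $N\to\infty$ is followed by $\delta\downarrow0$.
We write $\tr=N^{-1}\Tr$, and $z\cdot z'=\sum_az_az_a'$ also for complex vectors.

\subsection{Tensors and trace invariants}

By Banach's theorem, $\norm T$ is also the norm of $T$ as a multilinear form. Hence the derivatives of $T$ are $O(\norm T)$ on bounded subsets of $\C^N$.
The tensor $T$ is \emph{traceless} if the polynomial $T$ is harmonic. Its spherical gradient is
\begin{align*}
  v_T(y)=\nabla T(y)-pT(y)y.
\end{align*}

Let $G$ be a connected $p$-regular multigraph with $n$ vertices, and let $b(G)=np/2-n+1$ be its number of independent cycles.
Let $\Tr_G(T)$ be the contraction of $n$ copies of $T$ along the edges of $G$, and put
\begin{align*}
  \tau_G(T)=N^{-b(G)}\Tr_G(T).
\end{align*}
Fixing the indices on the edges outside a spanning tree shows that $|\tau_G(T)|\le\norm T^n$.

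\begin{definition}[admissible sequence]\label{def:admissible}
A sequence $T=(T_N)$ of deterministic real symmetric tensors of order $p$ on $\R^N$ is \emph{admissible} if
\begin{enumerate}
\item $T_N$ is traceless and $\norm{T_N}\le K$;
\item $\tau_G(T_N)$ converges for every connected $G$;
\item $T_N$ is invariant under a subgroup of $\mathrm O(N)$ with no nonzero fixed vector.
\end{enumerate}
Its \emph{variance} is $s(T)=\lim_NN\int T_N^2\dd\sigma$. This limit exists by the proof of Proposition~\ref{prop:transform}.
\end{definition}

Given the first condition, the second holds along a subsequence. The third is automatic for even $p$, with the subgroup $\{\pm\Id\}$.
Throughout the paper $T_1,\ldots,T_m$ are admissible, $\frac1m\sum_is(T_i)=1$, and $H=H_N$ is given by \eqref{eq:model}. We omit the index $N$.

\subsection{Haar rotations}

Conditioning on determinants, we may take the $U_i$ in $\mathrm{SO}(N)$.
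If $F$ is $1$-Lipschitz on $\mathrm{SO}(N)^m$ for the distance $(\sum_i\norm{U_i-U_i'}_{\mathrm{HS}}^2)^{1/2}$, then by \cite[Theorem~5.17]{Meckes}
\begin{align}\label{eq:concentration}
  \PP(|F-\E F|\ge t)\le2e^{-cNt^2}.
\end{align}
In particular $s(T)\le C$.

Harmonic polynomials of degree $p$ form an irreducible representation, so $\E\,T(Ux)T(Ux')$ is a multiple of the zonal harmonic. Thus
\begin{align}\label{eq:covariance}
  N\,\E\,T(Ux)T(Ux')=s(T)(x\cdot x')^p+q_N\bigl(x\cdot x',|x|^2|x'|^2\bigr),
\end{align}
where the polynomial $q_N$ has bounded degree and coefficients tending to $0$.
Let $x,x'\in\Sph$, $r=x\cdot x'$, $y=Ux$ and $y'=Ux'$. Differentiating \eqref{eq:covariance} gives, uniformly in $r$,
\begin{equation}\label{eq:means}
\begin{gathered}
  \E\,\nabla T(y)\cdot\nabla T(y')\to s(T)pr^{p-1},\qquad
  \E(\nabla T(y)\cdot y')^2\to0,\\
  \E\tr(\nabla^2T(y))^2\to s(T)p(p-1).
\end{gathered}
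\end{equation}

\subsection{The Gaussian model}

Let $\mathsf G$ be the centered Gaussian field on $\Sph$ with covariance $(x\cdot x')^p/N$.
Put $E_\infty=2\sqrt{(p-1)/p}$, and let $\mu_{\mathrm{sc}}$ be the semicircle law on $[-pE_\infty,pE_\infty]$.
By \cite{ABC}, the function
\begin{align}\label{eq:theta}
  \Theta(E)=\frac12-\frac12\log p-\frac{E^2}2+\int\log(pE-\lambda)\dd\mu_{\mathrm{sc}}(\lambda)
\end{align}
has a unique zero $E_0$ in $(E_\infty,\infty)$. One has $\max\mathsf G\to E_0$ \cite{ABC,Subag}.
For $|r|<1$, set
\begin{align*}
  b_r=1-r^p+(p-1)r^{p-2}(1-r^2),\qquad
  d_r=1-r^{2p-2}+(p-1)r^{p-2}(1-r^2)>0.
\end{align*}
We use the following case of \cite[Lemma~7]{Subag}:
\begin{align}\label{eq:subag}
  \Psi(r):=\frac12\log\frac{1-r^2}{1-r^{2p-2}}+E_0^2\Bigl(1-\frac{b_r}{d_r}\Bigr)<0
  \qquad\text{for }0<|r|<1.
\end{align}

Section~\ref{sec:orders} also uses two consequences of the Crisanti--Sommers formula \cite{Talagrand,Chen}.
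First, $F_p(t)=\lim_NN^{-1}\E\log I_N(t;\mathsf G)$ exists, and $F_p(t)<t^2/2$ when $t$ exceeds
\begin{align*}
  t_c=\sup\{t\ge0:t^2r^p+r+\log(1-r)\le0\text{ for all }r\in[0,1)\}.
\end{align*}
Second, let $\xi$ be a polynomial with nonnegative coefficients and let $q\in[0,1)$. The limiting quenched free energy of a Gaussian Hamiltonian with covariance $N\xi(x\cdot x')$ is at most
\begin{align}\label{eq:rs}
  \frac12\Bigl(\xi(1)-\xi(q)+\frac q{1-q}+\log(1-q)\Bigr).
\end{align}

\section{Spherical integrals and trace invariants}
\label{sec:transform}

\subsection{Analyticity}

Every $z\in\C^N$ with $z\cdot z=1$ has the form $x\cosh t+iw\sinh t$, with $x,w\in\Sph$ orthogonal and $t\ge0$.
Let $\mathbb T_\rho$ be the set of such points with $t\le\rho$.
For $k\in\{1,2\}$, let $\norm f_\rho$ be the supremum of $|f|$ on $\mathbb T_\rho^k$, and let $\kappa_n$ denote classical cumulants under $\sigma^{\otimes k}$.

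\begin{proposition}\label{prop:analytic}
There is a universal constant $C$ such that, for $N\ge3$ and $f$ holomorphic near $\mathbb T_1^k$,
\begin{align*}
  \frac{N^{n-1}}{n!}|\kappa_n(f)|\le(C\norm f_1)^n,\qquad n\ge1.
\end{align*}
Hence, if $\norm f_1\le c$, the series $L_N(f)=\sum_{n\ge1}N^{n-1}\kappa_n(f)/n!$ converges and $e^{NL_N(f)}=\int e^{Nf}\dd\sigma^{\otimes k}$.
\end{proposition}

\begin{proof}
Let $Xf$ be the vector of all derivatives $X_{ab}f=(z_a\partial_b-z_b\partial_a)f$, for $a<b$, in all $k$ factors.
Let $P_t=\exp(\frac tN\sum X_{ab}^2)$. This semigroup is an average over real rotations, so it contracts every $\norm\cdot_\rho$.
We first show that
\begin{align}\label{eq:smoothing}
  \norm{XP_tf}_{\rho-\ell}\le\frac C\ell e^{-t/2}\norm f_\rho,
  \qquad \tfrac12\le\rho\le1,\quad0<\ell\le\tfrac12.
\end{align}

Take $k=1$ and $x\in\Sph$, and let $f_l$ be the spherical harmonic component of $f$ of degree $l$.
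The average of $f(x\cos\alpha+w\sin\alpha)$ over unit vectors $w\perp x$ is even, periodic and holomorphic for $|\operatorname{Im}\alpha|<\rho$.
It therefore equals $\bar f(\cos\alpha)$, where $\bar f$ is holomorphic and bounded by $\norm f_\rho$ on a fixed neighborhood of $[-1,1]$.
The value $f_l(x)$ is the $l$-th Gegenbauer component of $\bar f$, evaluated at $1$.
By Rodrigues' formula, the coefficient of the monic Gegenbauer polynomial of degree $l$ is an average of $\bar f^{(l)}/l!$ over $[-1,1]$. This polynomial has its roots in $[-1,1]$, so its value at $1$ is at most $2^l$.
Cauchy's estimate gives $\norm{f_l}_0\le C^l\norm f_\rho$.
On great circles $f_l$ is a trigonometric polynomial of degree at most $l$, so $\norm{f_l}_1\le e^l\norm{f_l}_0$.
Since $P_t$ multiplies $f_l$ by $e^{-tl(l+N-2)/N}\le e^{-tl/2}$, we obtain
\begin{align*}
  \Bigl\|P_tf-\int f\dd\sigma\Bigr\|_\rho\le Ce^{-t/2}\norm f_\rho
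\end{align*}
for large $t$. For bounded $t$ it follows from contractivity.
For $k=2$, apply this in each factor.
Cauchy's estimate along the curves $\zeta\mapsto e^{\zeta A}z$, with $A$ complex antisymmetric, $\norm A_{\mathrm{HS}}=1$ and $|\zeta|\le c\ell$, now gives \eqref{eq:smoothing}.

Let $u_n(t)$ be the coefficient of $\zeta^n$ in $N^{-1}\log P_te^{N\zeta f}$. The heat equation gives
\begin{align}\label{eq:recursion}
  u_1(t)=P_tf,\qquad
  u_n(t)=\int_0^tP_{t-s}\sum_{a+b=n}Xu_a(s)\cdot Xu_b(s)\dd s.
\end{align}
We claim that, for a large universal constant $B$ and all $0<\ell\le\frac12$,
\begin{align*}
  \norm{Xu_n(t)}_{1-\ell}\le\frac{(B/\ell)^{2n-1}\norm f_1^n}{n^2}\,e^{-t/2}(1-e^{-t/2})^{n-1}.
\end{align*}
For $n=1$ this is \eqref{eq:smoothing}.
For $n\ge2$, use the induction hypothesis with $\ell(1-1/n)$ in place of $\ell$, which costs a factor at most $e^2$. Then use \eqref{eq:smoothing} with $\ell/n$ in place of $\ell$, which costs $Cn/\ell$.
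The induction closes because $\sum_{a+b=n}(ab)^{-2}\le7n^{-2}$ and
\begin{align*}
  \int_0^te^{-(t-s)/2}e^{-s}(1-e^{-s/2})^{n-2}\dd s=\frac2{n-1}e^{-t/2}(1-e^{-t/2})^{n-1}.
\end{align*}
Inserting the claim with $\ell=\frac12$ into \eqref{eq:recursion} gives $\norm{u_n(t)}_0\le(C\norm f_1)^n$.
As $t\to\infty$, $u_n(t)$ tends to $N^{n-1}\kappa_n(f)/n!$.
\end{proof}

Suppose that $f,h$ are holomorphic and real on the real spheres, with $\norm f_1\le c/2$ and $\norm h_1\le C$. Let $\E_f$ be expectation under the probability measure proportional to $e^{Nf}\sigma^{\otimes k}$. Then
\begin{align}\label{eq:subgaussian}
  \E_f\exp\{Nt(h-\E_fh)\}\le e^{CNt^2},\qquad t\in\R.
\end{align}
For small $t$ this is Cauchy's estimate for $t\mapsto L_N(f+th)$. For other $t$ it holds because $h$ is bounded.

\subsection{The transform of a tensor}

Near $0$, define
\begin{align}\label{eq:j}
  \omega(a)=\frac{1-\sqrt{1-4a}}2,\qquad
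  j(a)=-\omega(a)-\frac12\log(1-\omega(a)).
\end{align}
Then $\omega(1-\omega)=a$, $aj'(a)=-\omega(a)/2$ and $j(a)=-a/2+O(a^2)$. The function $j$ is concave.
For a matrix $A$, let $R_A$ be the $R$-transform of the moment sequence $(\tr A^n)_{n\ge1}$. Its $n$-th free cumulant is bounded by $(16\norm A)^n$.
For small $z=(z_1,z_2,z_3)\in\C^3$, put
\begin{align}\label{eq:phi}
  \phi_T^z(y)=z_1T(y)+j\bigl(z_2\,v_T(y)\cdot v_T(y)\bigr)-\int_0^{z_3}R_{\nabla^2T(y)}(\zeta)\dd\zeta.
\end{align}
On any fixed ball of $\C^N$, this function is holomorphic and $O(|z|)$ once $z$ is small enough.

\begin{proposition}[the transform $\Lambda_T$]\label{prop:transform}
Let $T$ be admissible. The limit
\begin{align*}
  \Lambda_T(z)=\lim_{N\to\infty}\frac1N\log\int_\Sph e^{N\phi_T^z}\dd\sigma
\end{align*}
exists uniformly for complex $|z|\le c$.
Each Taylor coefficient of $\Lambda_T$ is a universal polynomial in the limits of the $\tau_G(T)$.
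For bounded $\theta,u,g$,
\begin{align}\label{eq:expansion}
  \Lambda_T(\eps\theta,\eps^2u,\eps g)=\frac{\eps^2s(T)}2\bigl(\theta^2-pu-p(p-1)g^2\bigr)+O(\eps^3).
\end{align}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:analytic}, the functions $z\mapsto L_N(\phi_T^z)$ are holomorphic and uniformly bounded. It suffices to study their Taylor coefficients.
On $\Sph$, the Taylor coefficients of $\phi_T^z$ are polynomials in the homogeneous functions $T(y)$, $|\nabla T(y)|^2$ and $\tr(\nabla^2T(y))^l$.
Let $P_1,\ldots,P_n$ be functions from this list, of degrees $e_1,\ldots,e_n$.
By the formula for cumulants of products, it suffices to show that $N^{n-1}\kappa_n(P_1,\ldots,P_n)$ converges to a universal polynomial in the limiting invariants.

Let $\xi$ be a centered Gaussian vector with covariance $\Id/N$.
By Wick's formula, the joint cumulant of $(P_a(\xi))_{a\in B}$ is exactly $N^{1-|B|}$ times a finite sum of invariants $\tau_G(T)$, one for each connected pairing.
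Put $F(e)=\log\E|\xi|^e$. Polar coordinates give
\begin{align*}
  \int\prod_{a\in B}P_a\dd\sigma
  =e^{-F(\sum_{a\in B}e_a)}\,\E\prod_{a\in B}P_a(\xi)
  =\prod_{\emptyset\ne A\subset B}(1+w_A)\;\E\prod_{a\in B}P_a(\xi),
\end{align*}
where $-\log(1+w_A)$ is the mixed difference of $F$ with increments $(e_a)_{a\in A}$.
Since $F(e)=\log\Gamma(\frac{N+e}2)-\log\Gamma(\frac N2)-\frac e2\log\frac N2$, the polygamma asymptotics show that $N^{|A|-1}w_A$ converges.
Hence $\kappa_n(P_1,\ldots,P_n)$ is a sum over a partition into Gaussian cumulants and a family of sets $A$, which together connect $\{1,\ldots,n\}$.
A block or set of size $l$ contributes $N^{1-l}$ times a convergent factor, and connectedness forces $\sum(l-1)\ge n-1$. This proves the claim.

Finally, \eqref{eq:expansion} follows from $\int T\dd\sigma=0$, $\tr\nabla^2T=0$ and \eqref{eq:means}.
\end{proof}

In particular $N^{-1}\log I_N(t;T)\to\Lambda_T(t,0,0)$ for small $t$, so the derivative of this function plays the role of the $R$-transform in \cite{GM}.
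Given real $(\theta,u,g)$, we write from now on
\begin{align*}
  \phi_i=\phi_{T_i}^{(\eps\theta,\eps^2u,\eps g)},\qquad
  \Lambda_i=\Lambda_{T_i}(\eps\theta,\eps^2u,\eps g),\qquad v_i=v_{T_i}.
\end{align*}

\subsection{Two vectors}

Let $x,x'\in\Sph$ have overlap $r=x\cdot x'$. For independent uniform $y,w\in\Sph$, put
\begin{align*}
  y'=ry+\sqrt{1-r^2}\,\bigl(w-(y\cdot w)y\bigr).
\end{align*}
The pair $(y,y')$ is within distance $(y\cdot w)^2$ of a pair that has the law of $(Ux,Ux')$ and is independent of $y\cdot w$.
Restricting to $|y\cdot w|\le N^{-1/2}$ shows that, for $f$ with a bounded Lipschitz constant,
\begin{align}\label{eq:two-spheres}
  \E\,e^{Nf(Ux,Ux')}\le C\iint e^{Nf(y,y')}\dd\sigma(y)\dd\sigma(w).
\end{align}
Moreover, the mean of $f$ and $N$ times its variance agree up to $o(1)$ under the two laws. Define
\begin{align*}
  Q_i(y,y')=\bigl(v_i(y)\cdot v_i(y')\bigr)^2+\bigl(v_i(y)\cdot y'\bigr)^2+\bigl(y\cdot v_i(y')\bigr)^2.
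\end{align*}

\begin{proposition}[small overlaps]\label{prop:small-overlap}
For every $B<\infty$ there are $r_0\in(0,\frac12)$ and $m_0$, depending only on $p,K,B$, such that the following holds.
If $m\ge m_0$ and $|\theta|,|u|,|g|\le B$, then uniformly for $|r|\le r_0$,
\begin{align*}
  \frac1N\log\E\exp\Bigl\{N\sum_i\bigl(\phi_i(U_ix)+\phi_i(U_ix')+B\eps^2Q_i(U_ix,U_ix')\bigr)\Bigr\}
  \le2\sum_i\Lambda_i+\frac{r^2}4+o(1).
\end{align*}
\end{proposition}

\begin{proof}
Constants in this proof may depend on $B$. Fix $i$, omit it from the notation, and regard $\eps$ as a free parameter. Set
\begin{align*}
  f(y,w)=\phi(y)+\phi(y')+B\eps^2Q(y,y'),\qquad
  \Delta_N(r,\eps)=L_N(f)-2L_N(\phi).
\end{align*}
By Proposition~\ref{prop:analytic}, the $\Delta_N$ are holomorphic and uniformly bounded for complex $|r|<\frac12$ and $|\eps|<c$. Let $\Delta$ be any subsequential limit.

For real $r$ and small $\eps>0$, Taylor's formula gives
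\begin{align*}
  |f(y,w)-\phi(y)-\phi(w)|\le C\eps(r^2+Y),\qquad
  Y=(y\cdot w)^2+\bigl(\eps^{-1}y\cdot\nabla\phi(w)\bigr)^2+Q(y,w).
\end{align*}
The function $Y$ is a sum of five squares of functions $V(y)\cdot V'(w)$, where $V(y)$ is $y$ or $v(y)$.
The symmetry group of $T$ preserves the measure $e^{N\phi}\sigma$, so it fixes the mean of $V$ under that measure. This mean is therefore zero.
By \eqref{eq:subgaussian}, $e^{CN\eps Y}$ has bounded expectation under the product of the two tilted laws, and $Y$ has expectation $O(1/N)$.
With Jensen's inequality for the lower bound, this gives $|\Delta(r,\eps)|\le C\eps r^2$. Thus $\Delta$ is divisible by $r^2$.

Next expand $L_N$ to second order in $\eps$. By \eqref{eq:concentration}, \eqref{eq:covariance} and \eqref{eq:means},
\begin{align*}
  \Delta(r,\eps)=\eps^2\bigl(\theta^2s(T)r^p+Bp^2s(T)^2r^{2p-2}\bigr)+O(\eps^3).
\end{align*}
The remainder is bounded, holomorphic and divisible by $\eps^3r^2$. Since $p\ge3$, we get $|\Delta|\le C(\eps^2|r|^3+\eps^3r^2)$.
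The sum over $i$ is at most $C(|r|+\eps)r^2$, which is at most $r^2/4$ for small $r_0$ and large $m$. Now apply \eqref{eq:two-spheres}.
\end{proof}

\section{Gradient and Hessian of a free sum}
\label{sec:local}

Fix $E_\infty<E_1<E_2<E_0$. For $l\in\{0,1\}$, let $g_l$ be the smaller root of $g^{-1}+p(p-1)g=pE_l$.
Then $g_0<g_1<(p(p-1))^{-1/2}$, and hence $pg_0<E_\infty<E_0$.
We can therefore fix a compact box
\begin{align}\label{eq:box}
  J_1\times J_2\times J_3\subset\{(\theta,u,g):\theta>pg,\ u>0,\ 0<g<g_1\}
\end{align}
that depends only on $p$ and contains $(E_0,1/p,g_0)$ in its interior.

\subsection{Uniform estimates}

For $x,x'\in\Sph$, write $y_i=U_ix$ and $y_i'=U_ix'$. Let $\mathcal N$ be the supremum of $|\eps\sum_i(h_i-\E h_i)|$ over $x,x'\in\Sph$ and over the four choices
\begin{align*}
  h_i=T_i(y_i),\qquad\nabla T_i(y_i)\cdot\nabla T_i(y_i'),\qquad
  (\nabla T_i(y_i)\cdot y_i')^2,\qquad\tr(\nabla^2T_i(y_i))^2.
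\end{align*}
These sums, and $\mathcal N$ itself, are $L$-Lipschitz functions of $(U_1,\ldots,U_m)$ for some $L=L(p,K)$.
Each sum is a polynomial of bounded degree in $(x,x')$. By Bernstein's inequality on great circles, its supremum is at most twice its maximum over a net with $e^{CN}$ points.
So \eqref{eq:concentration} gives
\begin{align}\label{eq:tail}
  \PP(\mathcal N\ge t)\le e^{CN-cNt^2}.
\end{align}

Fix $x\in\Sph$, and let $\tP$ have density proportional to $\exp\{N\sum_i\phi_i(U_ix)\}$ with respect to $\PP$.
We use this law for $(\theta,u,g)$ in the box \eqref{eq:box} or in $[0,t_c]\times\{0\}\times\{0\}$.
For large $m$, the second moment of the density is $\exp\{N\sum_i(L_N(2\phi_i)-2L_N(\phi_i))\}\le e^{CN}$.
By the Cauchy--Schwarz inequality, \eqref{eq:tail} also holds under $\tP$, with different constants.
Choose $C_1$ such that $\mathcal N\le C_1$ with probability tending to one under all these laws, and put $C_0=C_1+5L$.

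Let $\nu_x$ be the free additive convolution of the spectral measures of the matrices $\eps\nabla^2T_i(y_i)$.
Let $M(x)$ be the compression of $\nabla^2H(x)$ to $x^\perp$.
Given $y_1,\ldots,y_m$, this is a sum of independently Haar-rotated bounded matrices.
By asymptotic freeness \cite{CS} and \eqref{eq:concentration}, its spectral measure is within any fixed Wasserstein distance of $\nu_x$, outside an event whose probability is exponentially small in $N^2$.
Both measures are Lipschitz in $x$, with a constant depending on $m$, so a net makes this statement uniform in $x$.
Hence there is a sequence $\eta_N\to0$ such that
\begin{align*}
  \Omega'=\Bigl\{\sup_xW_1(\mu_{M(x)},\nu_x)\le\eta_N\Bigr\}
  \qquad\text{satisfies}\qquad
  \frac1N\log\PP(\Omega'^{\,c})\to-\infty.
\end{align*}
Set $\Omega=\Omega'\cap\{\mathcal N\le C_0\}$. Then $\PP(\Omega)\to1$, and $\norm H\le C_0$ on $\Omega$.

For large $m$, define
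\begin{align}\label{eq:D}
  \mathcal D(x)=\min_{0<g\le g_1}\Bigl\{pH(x)g-1-\log g-\int_0^gR_{\nu_x}(\zeta)\dd\zeta\Bigr\}.
\end{align}
This is a function of $y_1,\ldots,y_m$. It is Lipschitz in $x$, with a constant depending on $m$.
By additivity of the $R$-transform, the last term in \eqref{eq:D} is the sum over $i$ of the last terms of $\phi_i(y_i)$.

If $\mathcal N\le C_0$, then \eqref{eq:means} gives $R_{\nu_x}(g)=p(p-1)g+O(\eps)$ for complex $|g|\le1$.
For large $m$, the expression in \eqref{eq:D} is then uniformly convex in $g$.
Rouch\'e's theorem, applied to $g^{-1}+R_{\nu_x}(g)=\lambda$, continues the Cauchy transform of $\nu_x$ to the exterior of a thin ellipse around $[-pE_\infty,pE_\infty]$.
So $\nu_x$ is supported in $[-pE_1,pE_1]$, as in \cite{BV}.
If also $H(x)\ge E_2$, the minimizer in \eqref{eq:D} is the Cauchy transform of $\nu_x$ at $pH(x)$, and
\begin{align}\label{eq:logdet}
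  \mathcal D(x)=\int\log(pH(x)-\lambda)\dd\nu_x(\lambda).
\end{align}
Indeed, as functions of $pH(x)$, both sides have the same derivative and the same behavior at infinity.

\subsection{Small gradients}

\begin{proposition}\label{prop:small-ball}
Fix $k\in\{1,2\}$ and $a,A>0$, on which the constants below may depend.
Let $\mathcal L$ be the convex set of tuples $\mathbf L=(\mathbf L_1,\ldots,\mathbf L_m)$ of positive semidefinite $k\times k$ matrices with $\norm{\mathbf L_i}\le A/m$ and $\sum_i\mathbf L_i\ge a\Id$.
For large $m$ and $\mathbf L\in\mathcal L$, the function
\begin{align}\label{eq:Pi}
  u\longmapsto\frac12\log\det u+k+\sum_i\Tr j(u\mathbf L_i)
\end{align}
of a symmetric matrix $u$ has a critical point $u=(\sum_i\mathbf L_i)^{-1}+O(1/m)$. The critical value satisfies
\begin{align}\label{eq:Pi-gaussian}
  \Pi(\mathbf L)=\frac k2-\frac12\log\det\sum_i\mathbf L_i+O(1/m).
\end{align}
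The first two derivatives of $\Pi$ are bounded uniformly in $m$, for the norm $\sum_i\|\dot{\mathbf L}_i\|$.

Let $Z_i$ be independent $(N-k)\times k$ matrices, with laws invariant under left rotations and $Z_i^{\mathsf T}Z_i=\mathbf L_i$. Then, uniformly on $\mathcal L$,
\begin{align*}
  \frac1N\log\PP\Bigl(\text{each column of }\sum_iZ_i\text{ has length at most }\delta\Bigr)
  =k\log\delta+\Pi(\mathbf L)+o(1).
\end{align*}
\end{proposition}

\begin{proof}
Since $j(a)=-a/2+O(a^2)$, the first part follows from the implicit function theorem.
At the critical point put $W_i=\omega(u^{1/2}\mathbf L_iu^{1/2})$. The identities after \eqref{eq:j} give
\begin{align*}
  \sum_iW_i=\Id,\qquad
  \Pi(\mathbf L)=\frac12\log\det u-\frac12\sum_i\log\det(\Id-W_i).
\end{align*}

Let $Y_1,\ldots,Y_m$ be independent $(N-k)\times k$ matrices with independent centered Gaussian entries of variance $1/N$.
Then $Y=\sum_iY_iW_i^{1/2}$ has the same law as $Y_1$, and
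\begin{align}\label{eq:gaussian-split}
  Y_i=Y_i^0+YW_i^{1/2},
\end{align}
where $(Y_i^0)_i$ is independent of $Y$ and the rows of $Y_i^0$ have covariance $(\Id-W_i)/N$.
Put $\gamma=\delta^{3/2}$, and let $\mathcal E$ be the event that $\norm{Y_i^{\mathsf T}Y_i-(\Id-W_i)}\le\gamma$ for all $i$.
The Wishart density gives
\begin{align*}
  \frac1N\log\PP(\mathcal E)=\frac k2+\frac12\sum_i\log\det(\Id-W_i)+o(1).
\end{align*}

The isometries $O_i$ in the polar decompositions of the $Y_i$ are uniform and independent of $\mathcal E$.
We may take $Z_i=O_i(W_i-W_i^2)^{1/2}u^{-1/2}$. On $\mathcal E$, we then have $\norm{\sum_iZ_i-Yu^{-1/2}}\le Cm\gamma$.
Let $\mathcal B_\pm$ be the event that the columns of $Yu^{-1/2}$ have length at most $\delta\pm Cm\gamma$.
The probability in the statement lies between $\PP(\mathcal B_-\cap\mathcal E)/\PP(\mathcal E)$ and $\PP(\mathcal B_+)/\PP(\mathcal E)$.
The Gaussian density gives
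\begin{align*}
  \frac1N\log\PP(\mathcal B_\pm)=k\log\delta+\frac k2+\frac12\log\det u+o(1).
\end{align*}
Finally, $\PP(\mathcal E\mid\mathcal B_-)\to1$ by \eqref{eq:gaussian-split}, because $\delta^2\ll\gamma$.
\end{proof}

Put $l_i(x)=\eps^2|v_i(U_ix)|^2$.
Given $y_1,\ldots,y_m$, the gradient $v_H(x)$ is a sum of independent isotropic vectors in $x^\perp$ with squared lengths $l_i(x)$.
If $\mathcal N\le C_0$, then $\sum_il_i(x)=p+O(\eps)$.
So Proposition~\ref{prop:small-ball} applies with $k=1$. In this case \eqref{eq:Pi} is uniformly concave, and $\Pi$ is its maximum over $u\in J_2$.

\subsection{Volume near a critical point}

\begin{proposition}\label{prop:volume}
There is $\eta=\eta(p,K)>0$ such that, for large $m$, the following hold on $\Omega$, uniformly over $x\in\Sph$ with $H(x)\ge E_2$.
\begin{enumerate}
\item If $v_H(x)=0$, then
\begin{align*}
  \sigma\{x':|x'-x|\le C\delta,\ |v_H(x')|\le\delta\}\ge e^{N(\log\delta-\mathcal D(x)-o(1))}.
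\end{align*}
\item Let $\mathcal A\subset\Sph$ be a set on which $|v_H|\le\delta$, $H\ge E_2$ and $\mathcal D\ge d$. Then
\begin{align*}
  \sigma\{x'\in\mathcal A:|x'-x|\le\eta\}\le e^{N(\log\delta-d+o(1))}.
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
Parametrize $x'$ near $x$ by its projection $\xi$ onto $x^\perp$, and let $F(\xi)$ be the projection of $v_H(x')$ onto $x^\perp$.
Then $F(0)=v_H(x)$ and $F'(0)=M(x)-pH(x)$. Since $\norm H\le C_0$, we have $\norm{F''}\le C$.
Put $c_0=p(E_2-E_1)/2$. On $\Omega$, all but $o(N)$ eigenvalues of $F'(0)$ have modulus at least $c_0$.
By \eqref{eq:logdet}, the matrix $B=\max(|F'(0)|,c_0)$ satisfies $N^{-1}\log\det B=\mathcal D(x)+o(1)$.

For the first claim, consider the ellipsoid $|B\xi|\le\delta-C\delta^2$.
On it, $|\xi|\le\delta/c_0$ and $|v_H(x')|\le\delta$. Its $\sigma$-measure is $e^{N(\log\delta-\mathcal D(x)+o(1))}$.

For the second claim, first note that
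\begin{align}\label{eq:local-volume}
  \sigma\{x':|x'-x|\le C\delta,\ |v_H(x')|\le\delta\}\le e^{N(\log\delta-\mathcal D(x)+o(1))}.
\end{align}
Indeed, this set is contained in $\{|F(0)+F'(0)\xi|\le\delta+C'\delta^2,\ |\xi|\le C\delta\}$, and the $o(N)$ exceptional directions change the volume by a factor $e^{o(N)}$.

Let $V$ be the span of the exceptional eigenvectors. Cover its unit ball by $e^{o(N)}$ sets of diameter $\delta$.
Take two points of $\mathcal A$ within distance $\eta$ of $x$, with coordinates $\xi,\xi'$ whose $V$-components lie in the same set. Then
\begin{align*}
  c_0(|\xi-\xi'|-\delta)\le|F'(0)(\xi-\xi')|\le2\delta+C\eta|\xi-\xi'|.
\end{align*}
For small $\eta$, this gives $|\xi-\xi'|\le C\delta$.
The set in the second claim is therefore covered by $e^{o(N)}$ balls of radius $C\delta$ centered in $\mathcal A$. Apply \eqref{eq:local-volume} at their centers.
\end{proof}

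\section{The injective norm}
\label{sec:edge}

\begin{theorem}[strong convergence of free sums of tensors]\label{thm:edge}
For every $p\ge3$ and $K<\infty$ there is $m_0=m_0(p,K)$ with the following property.
Let $m\ge m_0$, and let $T_1,\ldots,T_m$ be admissible with $\frac1m\sum_is(T_i)=1$.
Then $\max_{\Sph}H_N$ converges almost surely to
\begin{align*}
  E_*(T_1,\ldots,T_m)=\max_{u\in J_2}\ \min_{\theta\in J_1,\,g\in J_3}
  \frac{\frac12\log u-\log g+\sum_i\Lambda_{T_i}(\eps\theta,\eps^2u,\eps g)}{\theta-pg}.
\end{align*}
Consequently, almost surely,
\begin{align*}
  \norm{H_N}\longrightarrow\max\{E_*(T_1,\ldots,T_m),\,E_*(-T_1,\ldots,-T_m)\}.
\end{align*}
These limits depend only on the limiting trace invariants of the $T_i$, and equal $E_0+O(m^{-1/2})$.
\end{theorem}

\begin{proof}
Define
\begin{align*}
  \mathcal S(E,\theta,u,g)=(pg-\theta)E+\frac12\log u-\log g+\sum_i\Lambda_i,
  \qquad
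  \Sigma(E)=\max_u\min_{\theta,g}\mathcal S(E,\theta,u,g).
\end{align*}
Since $\theta>pg$ on the box, $\Sigma$ is strictly decreasing, and $E_*$ is its zero.
By \eqref{eq:expansion} and Cauchy's estimates, $\mathcal S$ is within $O(\eps)$ in $C^2$ of
\begin{align*}
  \Bigl(\frac{\theta^2}2-\theta E\Bigr)+\Bigl(\frac12\log u-\frac{pu}2\Bigr)+\Bigl(pEg-\log g-\frac{p(p-1)g^2}2\Bigr).
\end{align*}
On the box, this function is uniformly convex in $(\theta,g)$ and uniformly concave in $u$.
For $E=E_0$, its saddle point is $(E_0,1/p,g_0)$ and its saddle value is $\Theta(E_0)=0$.
Hence $E_*=E_0+O(\eps)$. For $|E-E_*|\le\eps$, the value $\Sigma(E)$ is attained at an interior critical point of $\mathcal S(E,\cdot)$, within $O(\eps)$ of $(E_0,1/p,g_0)$.
By \eqref{eq:concentration}, it suffices to show that $\E\max H\to E_*$.

\medskip\noindent\emph{Upper bound.}
Fix $E\in(E_*,E_*+\eps)$.
Let $\mathcal A_+$ be the set of $x$ with $|v_H(x)|\le\delta$, $H(x)\ge E$ and $|\sum_il_i(x)-p|\le C\eps$. Here $C$ is chosen so that the last condition holds everywhere on $\Omega$.
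If $\Omega$ holds and $\max H\ge E+\delta$, the first part of Proposition~\ref{prop:volume}, applied at a maximizer, gives
\begin{align}\label{eq:volume-at-max}
  \int_{\mathcal A_+}e^{N\mathcal D}\dd\sigma\ge e^{N(\log\delta-o(1))}.
\end{align}

We bound the expectation of the left-hand side. Fix $x$ and condition on $y_1,\ldots,y_m$.
By Proposition~\ref{prop:small-ball}, on $\{|\sum_il_i-p|\le C\eps\}$ the conditional probability of $|v_H(x)|\le\delta$ is at most
\begin{align*}
  \sum_u\exp\Bigl\{N\Bigl(\log\delta+\frac12\log u+1+\sum_ij(ul_i)+o(1)\Bigr)\Bigr\},
\end{align*}
where $u$ runs over a finite $\delta$-net of $J_2$.
For each $u$, let $(\theta,g)$ minimize $\mathcal S(E,\cdot,u,\cdot)$.
If $H(x)\ge E$, then \eqref{eq:D} and $\theta>pg$ give
\begin{align*}
  \mathcal D(x)\le(pg-\theta)E+\theta H(x)-1-\log g-\int_0^gR_{\nu_x}(\zeta)\dd\zeta.
\end{align*}
The random terms in the last two displays add up to $\sum_i\phi_i(y_i)$, and the $y_i$ are independent and uniform.
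So the left-hand side of \eqref{eq:volume-at-max} has expectation at most $e^{N(\log\delta+\Sigma(E)+o(1))}$.
Since $\Sigma(E)<0$, Markov's inequality gives $\PP(\max H\ge E+\delta)\to0$ for small $\delta$.
Hence $\limsup\E\max H\le E_*$.

\medskip\noindent\emph{First moment.}
Fix $E\in(E_*-\eps,E_*)$, so that $\Sigma(E)>0$. Let $(\theta,u,g)$ be the saddle point, and let $\tP$ be the corresponding law at a point $x$.
Put
\begin{align*}
  \bar l_i=\tE\,l_i(x),\qquad
  \bar\phi_i=\tE\,\phi_i(y_i),\qquad
  \Pi_*=\Pi(\bar l_1,\ldots,\bar l_m),\qquad
  \mathcal D_*=pEg-1-\log g-\tE\int_0^gR_{\nu_x}.
\end{align*}
The convergence in Proposition~\ref{prop:transform} extends to derivatives. So the three saddle point equations read
\begin{align*}
  \tE H(x)\to E,\qquad
  \frac1{2u}+\sum_i\tE\bigl[l_ij'(ul_i)\bigr]\to0,\qquad
  pE-\frac1g-\tE R_{\nu_x}(g)\to0.
\end{align*}
By \eqref{eq:subgaussian}, all the random variables here concentrate under $\tP$.
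Thus $u$ asymptotically maximizes \eqref{eq:Pi} for $(\bar l_i)$, and $g$ asymptotically minimizes \eqref{eq:D}.
It follows that $\mathcal D(x)-\mathcal D_*\to0$ in $\tP$-probability, and that
\begin{align*}
  \sum_i\bar\phi_i=\theta E+\Bigl(\Pi_*-\frac12\log u-1\Bigr)+\bigl(\mathcal D_*-pEg+1+\log g\bigr)+o(1).
\end{align*}
Equivalently,
\begin{align}\label{eq:w}
  \mathsf w:=\log\delta+\Sigma(E)-\mathcal D_*=\log\delta+\Pi_*+\sum_i(\Lambda_i-\bar\phi_i)+o(1).
\end{align}
Since $\Sigma(E)=O(\eps)$ and $\Theta(E_0)=0$, we also have
\begin{align}\label{eq:w-gaussian}
  \mathsf w=\log\delta+\frac12-\frac12\log p-\frac{E_0^2}2+O(\eps).
\end{align}

Let $\mathcal A$ be the set of $x\in\Sph$ such that $|v_H(x)|\le\delta$ and
\begin{align}\label{eq:typical}
  |H(x)-E|,\quad|\mathcal D(x)-\mathcal D_*|,\quad|l_i(x)-\bar l_i|,\quad|\phi_i(U_ix)-\bar\phi_i|\ \le\ \delta
  \qquad\text{for all }i.
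\end{align}
Set $\mathcal W=\mathbf 1_\Omega\,\sigma(\mathcal A)$. We claim that
\begin{align}\label{eq:first-moment}
  \E\,\mathcal W\ge e^{N(\mathsf w-o(1))}.
\end{align}

Condition \eqref{eq:typical} involves only $y_1,\ldots,y_m$, and its $\tP$-probability tends to one.
Given these vectors, the directions in $x^\perp$ of the vectors $U_i^{-1}v_i(y_i)$ are independent and uniform. If $v_i(y_i)=0$, use any unit vector orthogonal to $y_i$ in its place.
Realize these directions as $O_i=Y_i/|Y_i|$, as in the proof of Proposition~\ref{prop:small-ball}, and condition on $\mathcal B_-$.
We show that $\mathcal N\le C_0$ still holds with probability tending to one.

In \eqref{eq:gaussian-split}, replace $Y$ by an independent unconditioned copy. This produces independent uniform directions $O_i'$, and $|O_i-O_i'|\le3W_i^{1/2}$ with probability tending to one.
Sample $U_i'$ from Haar measure conditioned on $(y_i,O_i')$. Then $(U_i')$ has law $\tP$, up to an event of vanishing probability.
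Let $U_i$ be $U_i'$ composed on the right with the planar rotation taking $O_i$ to $O_i'$. Then $(U_i)$ has the conditioned law.
Since $\sum_iW_i=1$, the two tuples are at distance at most $3\sqrt2<5$.
Hence $\mathcal N(U)\le C_1+5L=C_0$ with probability tending to one.

The lower bound in the proof of Proposition~\ref{prop:small-ball} therefore gives
\begin{align*}
  \tP(x\in\mathcal A,\ \mathcal N\le C_0)\ge e^{N(\log\delta+\Pi_*-o(1))}.
\end{align*}
On this event, $\mathrm d\PP/\mathrm d\tP\ge\exp\{N(\sum_i(\Lambda_i-\bar\phi_i)-o(1))\}$.
The complement of $\Omega'$ is superexponentially unlikely, so \eqref{eq:w} gives \eqref{eq:first-moment}.

\medskip\noindent\emph{Second moment.}
We split $\E\,\mathcal W^2$ according to the overlap $r=x\cdot x'$, whose density is $e^{N(\frac12\log(1-r^2)+o(1))}$ on compact subsets of $(-1,1)$.

Choose $r_1=r_1(p,K)<1$ so that $|r|\ge r_1$ forces $x'$ to be within distance $\eta$ of $\pm x$.
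If $p$ is even, then $\mathcal A=-\mathcal A$. If $p$ is odd and $r_1$ is close enough to $1$, then on $\Omega$ the function $H$ is negative near $-x$ for every $x\in\mathcal A$.
In both cases, the second part of Proposition~\ref{prop:volume} bounds the contribution of $|r|\ge r_1$ by
\begin{align}\label{eq:near}
  e^{N(\log\delta-\mathcal D_*+o(1))}\,\E\,\mathcal W\le e^{N(\mathsf w+o(1))}\,\E\,\mathcal W.
\end{align}

Now let $|r|\le r_1$, and condition on all the pairs $(y_i,y_i')$.
The components of $v_H(x)$ and $v_H(x')$ orthogonal to both $x$ and $x'$ form a sum $\sum_iZ_i$ as in Proposition~\ref{prop:small-ball}, with $k=2$.
Write $\alpha_i=v_i(y_i)\cdot v_i(y_i')$, $\beta_i=v_i(y_i)\cdot y_i'$ and $\beta_i'=y_i\cdot v_i(y_i')$. The Gram matrices are
\begin{align}\label{eq:gram}
  \mathbf L_i=\begin{pmatrix}l_i(x)&\eps^2\alpha_i\\ \eps^2\alpha_i&l_i(x')\end{pmatrix}
  -\frac{\eps^2}{1-r^2}\begin{pmatrix}\beta_i^2&-r\beta_i\beta_i'\\-r\beta_i\beta_i'&\beta_i'^2\end{pmatrix}.
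\end{align}
By \eqref{eq:means}, the event $\Omega$ implies
\begin{align}\label{eq:gram-sum}
  \sum_i\mathbf L_i=p\begin{pmatrix}1&r^{p-1}\\r^{p-1}&1\end{pmatrix}+O(\eps).
\end{align}
Let $\mathcal Y$ be the event that \eqref{eq:gram-sum} holds and that \eqref{eq:typical} holds at both $x$ and $x'$. It depends only on the pairs $(y_i,y_i')$. For large $m$ we obtain
\begin{align}\label{eq:pair}
  \PP(x,x'\in\mathcal A,\ \Omega)\le e^{N(2\log\delta+o(1))}\,\E\bigl[\mathbf 1_{\mathcal Y}\,e^{N\Pi(\mathbf L)}\bigr].
\end{align}

Suppose first that $|r|\le\frac12$.
The function $\Pi$ is unchanged when all off-diagonal entries change sign, and it equals $2\Pi_*$ at $(\bar l_i\Id)_i$.
Taylor's formula, \eqref{eq:gram} and the Cauchy--Schwarz inequality give, on $\mathcal Y$,
\begin{align*}
  \Pi(\mathbf L)\le2\Pi_*+C\sum_i\eps^2Q_i+C\Bigl(\sum_i\eps^2Q_i^{1/2}\Bigr)^2+o(1)
  \le2\Pi_*+B\sum_i\eps^2Q_i+o(1).
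\end{align*}
Here $Q_i=Q_i(y_i,y_i')$, and $B=B(p,K)$ is taken large enough to bound the box as well.
On $\mathcal Y$ we also have $\sum_i(\phi_i(y_i)+\phi_i(y_i')-2\bar\phi_i)=o(1)$, so this quantity may be added to the exponent in \eqref{eq:pair}.
Let $r_0$ be given by Proposition~\ref{prop:small-overlap}. That proposition and \eqref{eq:w} bound \eqref{eq:pair} by $e^{N(2\mathsf w+r^2/4+o(1))}$ for $|r|\le r_0$.
Since $\frac12\log(1-r^2)\le-r^2/2$, these overlaps contribute at most $e^{N(2\mathsf w+o(1))}$.

Finally, suppose that $r_0\le|r|\le r_1$. By \eqref{eq:Pi-gaussian} and \eqref{eq:gram-sum}, on $\mathcal Y$,
\begin{align*}
  \Pi(\mathbf L)=1-\log p-\frac12\log(1-r^{2p-2})+O(\eps).
\end{align*}
Let $h$ be the restriction of $H$ to the great circle through $x$ and $x'$, parametrized by angle, with $x$ at $0$ and $x'$ at $\vartheta=\arccos r$.
Put $S=h(0)+h(\vartheta)$ and $V=h'(0)-h'(\vartheta)$. These are functions of the pairs $(y_i,y_i')$.
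If $x,x'\in\mathcal A$, then $|S-2E|\le2\delta$ and $|V|\le2\delta$, so we may add these conditions to $\mathcal Y$ in \eqref{eq:pair}.
By \eqref{eq:covariance}, $N$ times the covariance matrix of $(S,V)$ converges to
\begin{align*}
  2\begin{pmatrix}1+r^p&pr^{p-1}\sqrt{1-r^2}\\pr^{p-1}\sqrt{1-r^2}&pb_r\end{pmatrix},
\end{align*}
which has determinant $4pd_r$.
Apply \eqref{eq:two-spheres} and Proposition~\ref{prop:analytic} to each summand. For bounded $a,a'$, this gives
\begin{align*}
  \frac1N\log\E\,e^{N(aS+a'V)}\le\frac N2\Var(aS+a'V)+O(\eps)+o(1).
\end{align*}
By Chernoff's bound, the two added conditions have probability at most $e^{N(-E_0^2b_r/d_r+O(\eps)+o(1))}$.
Comparing with \eqref{eq:w-gaussian}, the overlap $r$ contributes at most
\begin{align*}
  e^{N(2\mathsf w+\Psi(r)+O(\eps)+o(1))}.
\end{align*}
The numbers $r_0$ and $r_1$ do not depend on $m$. By \eqref{eq:subag}, $\Psi(r)+O(\eps)<0$ on this range once $m\ge m_0(p,K)$.

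\medskip\noindent\emph{Conclusion.}
We have shown that $\E\,\mathcal W^2\le e^{N(\mathsf w+o(1))}\E\,\mathcal W+e^{N(2\mathsf w+o(1))}$. With \eqref{eq:first-moment},
\begin{align*}
  \PP(\max H\ge E-\delta)\ge\PP(\mathcal W>0)\ge\frac{(\E\,\mathcal W)^2}{\E\,\mathcal W^2}\ge e^{-No(1)}.
\end{align*}
By \eqref{eq:concentration}, this forces $\liminf\E\max H\ge E$. Let $E\uparrow E_*$.
The dependence on the trace invariants follows from Proposition~\ref{prop:transform}.
\end{proof}

\begin{example}[tensors with Gaussian invariants]
Let $p$ be even. Suppose that each $T_i$ has the same limiting trace invariants as a traceless Gaussian tensor of variance one, namely the melonic limit of \cite{Gurau,BB}.
Enlarge $K$ so that $K>E_0$. Typical realizations of independent traceless Gaussian tensors are then admissible, and for them $H_N$ is again a traceless Gaussian tensor.
By \eqref{eq:covariance} and Gaussian comparison, its norm tends to $E_0$.
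Theorem~\ref{thm:edge} therefore gives $\norm{H_N}\to E_0$ for the deterministic tensors $T_i$, exactly, for every $m\ge m_0$.
\end{example}

\begin{remark}[the number of summands]\label{rem:necessary}
Let $p$ be even, and let $P$ be the traceless part of $x_1^p$. It differs from $x_1^p$ by $O(1/N)$ in injective norm.
Every vertex of a graph with even degrees lies on a cycle, and a rank-one tensor placed at that vertex opens the cycle.
So $T_1$ and $T_1+aP$ have the same limiting invariants for every fixed $a$.
After this replacement, evaluation at $U_1^{-1}e_1$ gives $\max H_N\ge\eps(a-K)-o(1)$ in probability.
Hence no formula in terms of trace invariants can hold unless $m_0(p,K)$ grows at least like $K^2$.
\end{remark}

\section{Averaging before and after the logarithm}
\label{sec:orders}

For $|t|\le c\sqrt m$, independence and Proposition~\ref{prop:transform} give the annealed limit
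\begin{align*}
  \lim_{N\to\infty}\frac1N\log\E\,I_N(t;H_N)=\Phi(t):=\sum_{i=1}^m\Lambda_{T_i}(\eps t,0,0)=\frac{t^2}2+O(\eps|t|^3).
\end{align*}

\begin{theorem}[quenched and annealed integrals]\label{thm:two-orders}
Let $T_1,\ldots,T_m$ be admissible with $\frac1m\sum_is(T_i)=1$. For every $m$ and every $t\ge0$,
\begin{align}\label{eq:clt}
  \limsup_{N\to\infty}\Bigl|\frac1N\E\log I_N(t;H_N)-F_p(t)\Bigr|\le\frac{Ct^2}{\sqrt m}.
\end{align}
For $t\ne t_c$ there is $m_1=m_1(p,K,t)$ such that, for every $m\ge m_1$,
\begin{align*}
  \lim_{N\to\infty}\frac1N\E\log I_N(t;H_N)&=\Phi(t)\qquad\text{if }0\le t<t_c,\\
  \limsup_{N\to\infty}\frac1N\E\log I_N(t;H_N)&<\Phi(t)\qquad\text{if }t>t_c.
\end{align*}
\end{theorem}

\begin{proof}
Let $X$ now denote the vector of the derivatives $X_{ab}$ in all of $U_1,\ldots,U_m$, acting by left rotation.
Since the $T_i$ are harmonic, $X\cdot XH(x)=-\lambda H(x)$ with $\lambda=p(p+N-2)$.
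The kernel $\Gamma(x,x')=\frac N\lambda XH(x)\cdot XH(x')$ equals
\begin{align*}
  \frac N{\lambda m}\sum_i\Bigl[(x\cdot x')\,\nabla T_i(y_i)\cdot\nabla T_i(y_i')
  -\bigl(\nabla T_i(y_i)\cdot y_i'\bigr)\bigl(\nabla T_i(y_i')\cdot y_i\bigr)\Bigr].
\end{align*}
By \eqref{eq:means}, the difference $\Gamma^0(x,x')=\Gamma(x,x')-(x\cdot x')^p$ is uniformly at most $C\eps\mathcal N+o(1)$ in modulus.

Fix $x_0\in\Sph$ and $b\in[0,t_c]$, with $m$ large if $b\ne0$. Let $\tP$ have density proportional to $e^{NbH(x_0)}$.
For smooth $F$, integration by parts on the group gives
\begin{align*}
  \tE[H(x)F]=\frac1\lambda\tE[XH(x)\cdot XF]+b\,\tE[\Gamma(x,x_0)F].
\end{align*}
Let $A\subset\Sph$ have positive measure, put $\pi(x)=b(x\cdot x_0)^p$, and take $\mathsf G$ independent of $H$. Define
\begin{align*}
  \varphi(s)=\frac1N\tE\log\int_A\exp\Bigl\{Nt\bigl(\sqrt s\,(H-\pi)+\sqrt{1-s}\,\mathsf G+\pi\bigr)\Bigr\}\dd\sigma.
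\end{align*}
Write $\langle\cdot\rangle$ for the average over independent samples $x,x'$ from the corresponding Gibbs measure. Integration by parts in $U$ and in $\mathsf G$ gives
\begin{align*}
  \varphi'(s)=\frac{t^2}2\tE\bigl\langle\Gamma^0(x,x)-\Gamma^0(x,x')\bigr\rangle
  +\frac{tb}{2\sqrt s}\tE\bigl\langle\Gamma^0(x,x_0)\bigr\rangle.
\end{align*}
Since $\tE\,\mathcal N\le C$ by \eqref{eq:tail},
\begin{align}\label{eq:interpolation}
  |\varphi(1)-\varphi(0)|\le C\eps\,t(t+b)+o(1).
\end{align}
Taking $b=0$ and $A=\Sph$ proves \eqref{eq:clt}. The case $t>t_c$ follows, because $F_p(t)<t^2/2$.

Let $0\le t<t_c$ and take $b=t$. Write $I_N(t;H)=I'+I''$, where $I'$ is the integral over $|x\cdot x_0|\le r_0$ and $r_0$ comes from Proposition~\ref{prop:small-overlap} with $B=t_c$.
That proposition, with $(\theta,u,g)=(t,0,0)$, gives
\begin{align}\label{eq:I-prime}
  \tE\,I'\le e^{N(\Phi(t)+o(1))}.
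\end{align}

On the slice $x\cdot x_0=r$, the Hamiltonian $Nt\mathsf G$ has covariance function $\xi(q)=t^2(r^2+(1-r^2)q)^p$.
Apply \eqref{eq:rs} with $q=|r|/(1+|r|)$, and add the terms $t^2r^p$ and $\frac12\log(1-r^2)$.
Covering $A=\{|x\cdot x_0|>r_0\}$ by finitely many thin bands, and using Gaussian concentration and $\E\norm{\mathsf G}\le C$, we obtain
\begin{align*}
  \limsup_{N\to\infty}\varphi(0)\le\frac{t^2}2+\frac12\sup_{r_0\le r<1}\bigl\{t^2r^p+r+\log(1-r)\bigr\}<\frac{t^2}2.
\end{align*}
The gap does not depend on $m$. By \eqref{eq:interpolation}, $\limsup N^{-1}\tE\log I''<\Phi(t)$ for large $m$.
The logarithm of the density of $\tP$ has Hessian $O(\eps N)$, while $\mathrm{SO}(N)^m$ has Ricci curvature $(N-2)/4$.
By the Bakry--\'Emery criterion, $N^{-1}\log I''$ concentrates under $\tP$.
Together with \eqref{eq:I-prime}, this gives $\tP(I_N(t;H)\le e^{N(\Phi(t)+\gamma)})\to1$ for every $\gamma>0$.

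By rotation invariance, the law of $I_N(t;H)$ under $\tP$ is its size-biased law under $\PP$.
In particular, $\tP(I_N(t;H)\le e^{N(\Phi(t)-\gamma)})\to0$. Changing measure on the event where $I_N(t;H)$ lies between these two bounds gives
\begin{align*}
  \PP\bigl(I_N(t;H)\ge e^{N(\Phi(t)-\gamma)}\bigr)\ge e^{-N(\gamma+o(1))}.
\end{align*}
By \eqref{eq:concentration}, $\liminf N^{-1}\E\log I_N(t;H)\ge\Phi(t)-\gamma-C\sqrt\gamma$.
Let $\gamma\downarrow0$. Jensen's inequality gives the matching upper bound.
\end{proof}

\end{document}
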